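\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathcal H_n}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}[1]{\langle#1\rangle}
\DeclareMathOperator{\wt}{wt}

\title{Weight $3$ blocks of Iwahori--Hecke algebras of type $B$:\\a short proof of multiplicity-freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fayers and Putignano proved that, over any field, the Specht modules in a weight $3$ block of an Iwahori--Hecke algebra of type $B$ are multiplicity-free. We give a short proof, which treats a Specht module as the graded convolution product of its two components.
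\end{abstract}

\tableofcontents

\section{Introduction}

Decomposition numbers for symmetric groups and Iwahori--Hecke algebras are unknown in general, but much can be said about blocks of small weight. In type $A$, Fayers \cite{F3} showed that they are at most $1$ for blocks of weight $3$, provided the characteristic is not $2$ or $3$.

For the Iwahori--Hecke algebra $\Hn$ of type $B$, the Specht modules of Dipper, James and Murphy \cite{DJM} are indexed by bipartitions. Fayers defined the weight of a block in this setting, and found the decomposition numbers in weights $0$ and $1$ \cite{F1} and in weight $2$ \cite{F2}. The weight $3$ case of the following theorem is the main result of Fayers and Putignano \cite{FP}.

\begin{thm}\label{main}
Let $\F$ be any field, and let $\Hn$ be the Iwahori--Hecke algebra of type $B$ over $\F$ with parameters $q,q^{k_1},q^{k_2}$, where $q\in\F^\times$ and $k_1,k_2\in\Z$. In a block of $\Hn$ of weight at most $3$, every decomposition number is $0$ or $1$.
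\end{thm}

As in \cite{FP}, it is understood that $q\ne1$. (With $q=1$ the formula for weight gives $2n$, so weight $3$ does not occur.)

The proof in \cite{FP} is an induction. It lists the bipartitions in a non-core weight $3$ block, isolates three difficult types of block, finds the relevant simple modules and their images under a Mullineux-type bijection in each type, and finishes with case-by-case Jantzen--Schaper calculations. We keep the first reduction of that induction, which goes back to James and Mathas \cite{JM}, and replace the case analysis with one inequality, Proposition~\ref{key}. The only bipartitions we have to describe have weight $0$ or $1$, and the weight $2$ theorem is reproved rather than assumed. In exchange we use the grading on $\Hn$, and the general results of Kang, Kashiwara, Kim and Oh \cite{K1,K2} on the head of a convolution product. These hold over every field and do not involve weight.

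Two of our tools have close precedents. Lemma~\ref{jantzen} is Jantzen's determinant argument applied to an $R$-matrix. Filtrations coming from $R$-matrices appear in \cite{K2} and are studied by Fujita and Hernandez \cite{FH}, while Ryom-Hansen \cite{RH} relates Jantzen sums to derivatives at $v=1$. The idea of exploiting degrees and parities in weight $3$ comes from the work of Fayers and Tan \cite{FT} in type $A$.

\section{Background}

This section fixes notation and states the known results that we use.

\subsection{Bipartitions and weight}

Let $e\in\{2,3,\dots,\infty\}$ be the multiplicative order of $q$, and let $I=\Z/e\Z$, with $I=\Z$ if $e=\infty$. Take simple roots $\alpha_i$ and fundamental weights $\La_i$ for $i\in I$, with
\[
(\alpha_i,\alpha_j)=2\delta_{ij}-\delta_{i,j+1}-\delta_{i,j-1},\qquad(\La_i,\alpha_j)=\delta_{ij}.
\]
Let $\la=(\la^{(1)}\mid\la^{(2)})$ be a bipartition. The node in row $r$ and column $c$ of $\la^{(a)}$ has \emph{residue} $k_a+c-r\in I$, and a node of residue $i$ is an \emph{$i$-node}. The \emph{content} $\beta$ of $\la$ is the sum of one $\alpha_i$ for each $i$-node, over all $i$. Putting $\La=\La_{k_1}+\La_{k_2}$, the \emph{weight} of $\la$ is
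\[
\wt(\la)=(\La,\beta)-\tfrac12(\beta,\beta).
\]
This is a non-negative integer \cite[\S3]{F1}. For a single component $\la^{(a)}$, the same formula with $\La_{k_a}$ in place of $\La$ gives the usual $e$-weight. A \emph{core} is a partition of $e$-weight $0$. It never has both an addable and a removable $i$-node.

Let $\delta_i(\la)$ be the number of removable $i$-nodes minus the number of addable $i$-nodes; this equals $(\beta-\La,\alpha_i)$. If $\la$ has $r$ removable and $a$ addable $i$-nodes, then removing the former lowers the weight by $ra$. Hence
\begin{equation}\label{ra}
ra\le\wt(\la).
\end{equation}

The Specht modules $S_\la$ and $S_\mu$ belong to the same block exactly when $\la$ and $\mu$ have the same content \cite{LM}, so $\wt$ and $\delta_i$ are block invariants. Each simple module is the head $D_\mu$ of some $S_\mu$. We have $[S_\mu:D_\mu]=1$, and $[S_\la:D_\mu]\ne0$ only if $\la$ dominates $\mu$, which forces $|\la^{(1)}|\ge|\mu^{(1)}|$ \cite{DJM}.

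\subsection{Beta-sets}

Suppose $e<\infty$. The \emph{beta-set} of $\la^{(a)}$ is $\mathcal B_a=\{\la^{(a)}_r+k_a-r\mid r\ge1\}$. For $x\in\Z$ put
\[
b_a(x)=|\{m\ge0\mid x+me\in\mathcal B_a\}|-|\{m<0\mid x+me\notin\mathcal B_a\}|.
\]
Then $b_a(x+e)=b_a(x)-1$, $\ b_a(x)-b_a(x-1)=\delta_x(\la^{(a)})$ and $\sum_{x=0}^{e-1}b_a(x)=k_a$. If $\la^{(a)}$ is a core, then
\begin{equation}\label{coresize}
\mathcal B_a=\{x\mid b_a(x)\ge1\},\qquad|\la^{(a)}|=\sum_{x=0}^{e-1}\left(xb_a(x)+e\binom{b_a(x)}2\right)-\binom{k_a}2.
\end{equation}
Set $N_\la=b_1+b_2$ and $\gamma_\la=b_1-b_2$. Adding an $i$-node raises $N_\la$ by $1$ on the residue class $i$ and lowers it by $1$ on the class $i-1$, so $N_\la$ is a block invariant. The function $\gamma_\la$ has period $e$. It increases by $1$ if we replace $k_1$ with $k_1+e$, and changes sign if we interchange the components together with $k_1$ and $k_2$.

\begin{propn}[{\cite[Corollary 3.4, Lemma 3.7, Proposition 3.8, Theorem 4.1]{F1}}]\label{small}
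If $\wt(\la)\le1$, then both components of $\la$ are cores. If $\wt(\la)=0$, then $S_\la$ is simple and $\max\gamma_\la-\min\gamma_\la\le1$. If $\wt(\la)=1$, then $\max\gamma_\la-\min\gamma_\la=2$, and at least one of these two extreme values is taken on just one residue class.
\end{propn}

We also need a classical fact about type $A$: in a block of $e$-weight $1$, the Specht modules are multiplicity-free, and any two of them share at most one composition factor \cite[\S6]{J}.

\subsection{Gradings and convolution}

Let $R(\beta)$ be the Khovanov--Lauda--Rouquier algebra over $\F$ for the root datum above, with $Q_{ij}(x,y)=\pm(x-y)^{-(\alpha_i,\alpha_j)}$ for $i\ne j$. Its generators $e(\mathbf i)$, $x_r$ and $\tau_re(\mathbf i)$ have degrees $0$, $2$ and $-(\alpha_{i_r},\alpha_{i_{r+1}})$. By \cite{BK1}, the block of $\Hn$ with content $\beta$ is the cyclotomic quotient of $R(\beta)$ defined by $\La$. Blocks in type $A$ are the quotients defined by a single fundamental weight, and we say that their modules have \emph{level one}.

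The general facts below are in \cite[\S\S2--3]{KL} and \cite[\S2]{LV}. We identify a finite-dimensional graded module with its class in the Grothendieck group, on which $v$ acts by shifting the grading. Simple modules are absolutely simple, and we always grade them to be self-dual. Duality then induces the bar involution, which inverts $v$ and fixes the simple modules. We write $[V:D]_v$ for a graded composition multiplicity and $[V:D]$ for its value at $v=1$. If $\phi=[V:D]_v$ is non-zero, we call $\phi'(1)/\phi(1)$ the \emph{mean degree} of $D$ in $V$.

Write $\beta_M=\beta$ if $M$ is an $R(\beta)$-module, and let $\one i$ be the one-dimensional $R(\alpha_i)$-module. The convolution product $M\circ N$ satisfies
\begin{equation}\label{dual}
\overline{M\circ N}=v^{(\beta_M,\beta_N)}\,\overline N\circ\overline M,
\end{equation}
so $M\circ N$ and $N\circ M$ have the same ungraded composition factors. By \cite[Theorem 8.2]{KMR}, $S_\la$ is isomorphic, up to a shift, to the product $S_{\la^{(1)}}\circ S_{\la^{(2)}}$ of level one Specht modules. In particular, interchanging the components together with $k_1$ and $k_2$ does not alter the composition factors of a Specht module.

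If $N$ is a level one module for the fundamental weight $\La_N$, we normalise the product by
\[
M*N=v^{(\La_N,\beta_M)}M\circ N.
\]

\subsection{Branching rules}

Fix $i\in I$. Let $E$ be the exact functor of $i$-restriction, which removes a final letter $i$ from the words in the character of a module. Its divided powers $E^{(r)}=E^r/[r]!$ take modules to modules and commute with duality. Let $\ep_i(V)$ be the greatest $r$ with $E^rV\ne0$. The shuffle lemma gives
\begin{equation}\label{leibniz}
E(M*N)=M*EN+v^{(\La_N-\beta_N,\alpha_i)}EM*N.
\end{equation}

\begin{propn}[{\cite[\S3.2]{KL}, \cite{BK2}}]\label{branch}\leavevmode
\begin{enumerate}
\item If $L$ is simple with $\ep_i(L)=0$, then $L\circ\one i^{\circ r}$ has a simple head $L^{[r]}$, and $E^{(r)}L^{[r]}=L$. Every simple module with $\ep_i=r$ arises in this way.
\item Ignoring the grading, $E^{(r)}S_\la$ is the sum of the $S_\mu$ with $\mu$ obtained from $\la$ by removing $r$ removable $i$-nodes. The same holds in level one.
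\item If $D$ is a simple module in the block of $\la$, then $\ep_i(D)\ge\delta_i(\la)$.
\end{enumerate}
\end{propn}

We often use the following consequence of (1):
\begin{equation}\label{top}
\text{if $\ep_i(V)\le r$, then }[V:L^{[r]}]_v=[E^{(r)}V:L]_v.
\end{equation}

\subsection{Products with a core}

We use the same letter for a core $C$ and for its level one Specht module, which is simple. The module $C\circ C$ is the Specht module for the bipartition $(C\mid C)$ and the weight $2\La_C$. This bipartition has weight $0$, so $C\circ C$ is simple. Thus $C$ is \emph{real} in the sense of \cite{K1}, and the following theorem applies.

\begin{thm}[Kang--Kashiwara--Kim--Oh]\label{kkko}
Let $C$ be a core and let $M,M'$ be simple modules. Then $M\circ C$ has a simple head $M\nabla C$, and $[M*C:M\nabla C]_v=v^{h_C(M)}$ for an integer $h_C(M)$. Moreover:
\begin{enumerate}
\item $M\nabla C$ determines $M$;
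\item $h_C(M\nabla C)=h_C(M)$, while $h_C(D)>h_C(M)$ for every other composition factor $D$ of $M\circ C$;
\item $h_C(D)\ge h_C(M)+h_C(M')$ for every composition factor $D$ of $M\circ M'$.
\end{enumerate}
\end{thm}

The simplicity of the head is \cite[Theorem 3.2]{K1}, and (1) is \cite[Corollary 3.7]{K1} with left and right interchanged. In terms of the degree $\La(M,C)$ of the $R$-matrix, \cite[Lemma 3.1.4]{K2} gives
\[
h_C(M)=(\La_C,\beta_M)-\tfrac12\big((\beta_M,\beta_C)+\La(M,C)\big).
\]
So (2), together with the fact that the head occurs once, is \cite[Theorem 4.1.1(iii)]{K2}, and (3) is \cite[Proposition 3.2.10]{K2}.

\section{Degrees of composition factors}

In this section we assume $e<\infty$. We first bound the degrees of composition factors of products, and then combine these bounds with the branching rules.

\subsection{Bounds on degrees}

\begin{lemma}\label{jantzen}
Suppose $C$ is a core and $M$ is simple. Every composition factor $D\ne M\nabla C$ of $M*C$ has mean degree at least $h_C(M)+1$.
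\end{lemma}

\begin{proof}
We recall the $R$-matrix from \cite[\S1.2]{K1} and \cite[\S2.2]{K2}. Let $z$ have degree $2$, and let $M_z$ be $\F[z]\otimes M$ with each $x_r$ acting as $x_r+z$. The intertwiners give a homogeneous $\F[z]$-linear homomorphism $M_z\circ C\to C\circ M_z$, and another in the opposite direction. Their composite acts on each word space of $M_z\otimes C$ as a product of polynomials $Q_{ij}(x_a,x_b)$, each of which is, up to sign, a power of $z+{}$(a nilpotent operator). So both maps are invertible over $\F(z)$. Divide the first map by the highest possible power of $z$, and call the result $\rho$. By \cite[Theorem 3.2]{K1}, the image of $\rho|_{z=0}$ is the head of $M\circ C$ and the socle of $C\circ M$.

Shift the gradings so that $\rho$ has degree $0$ and this image is self-dual. At $z=0$ the source is now $V=v^{-h_C(M)}M*C$, and by \eqref{dual} the target is $\overline V$. Write $[V:D]_v=v^{g_1}+\dots+v^{g_d}$, and apply $\operatorname{Hom}(P,-)$ to $\rho$, where $P$ is the graded projective cover of $D$. We obtain an injective map of degree $0$ between free $\F[z]$-modules with bases in degrees $g_1,\dots,g_d$ and $-g_1,\dots,-g_d$. Its determinant is therefore a non-zero scalar multiple of $z^{g_1+\dots+g_d}$. Since $D\ne M\nabla C$, this map vanishes at $z=0$, so its determinant is divisible by $z^d$. Hence $g_1+\dots+g_d\ge d$.
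\end{proof}

\begin{lemma}\label{positive}
Suppose $C$ is a core. Then $h_C(M)\ge0$ for every simple module $M$. If $M$ is a composition factor of $C\circ\one i$ and is a level one module for $\La_C$, then $h_C(M)\ge1$.
\end{lemma}

\begin{proof}
Define $E^*$ and $\ep_i^*$ like $E$ and $\ep_i$, but using first letters. A level one module for $\La_C$ has $\ep_i^*\le(\La_C,\alpha_i)$, because its words are residue sequences of standard tableaux.

Let $r=\ep_i^*(C)$. By the shuffle lemma $(E^*)^{(r+1)}(\one i\circ C)=v^{-r}(E^*)^{(r)}C$, and by Frobenius reciprocity $\ep_i^*(\one i\nabla C)=r+1$. So the mirror image of \eqref{top} gives
\[
h_C(\one i)=(\La_C,\alpha_i)-r\ge0.
\]
Every simple module is a composition factor of a product of modules $\one j$, so the first claim follows from Theorem~\ref{kkko}(3).

For the second claim, Theorem~\ref{kkko}(2) gives $h_C(M)>h_C(\one i)\ge0$ unless $M=\one i\nabla C$. In that case $r+1=\ep_i^*(M)\le(\La_C,\alpha_i)$, so $h_C(M)=h_C(\one i)\ge1$.
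\end{proof}

\begin{lemma}\label{bicore}
Suppose the components of a bipartition of weight $w$ are cores $A$ and $C$, in either order. Then the mean degrees of a composition factor in $A*C$ and in $C*A$ add up to $w$. If $w\le1$, then either $A\circ C$ is simple, or $w=1$, $h_C(A)=0$ and
\[
A*C=A\nabla C+v\,(C\nabla A).
\]
\end{lemma}

\begin{proof}
Because $A$ and $C$ are cores, $w=(\La_C,\beta_A)+(\La_A,\beta_C)-(\beta_A,\beta_C)$. So \eqref{dual} gives $\overline{A*C}=v^{-w}C*A$, which proves the first claim. By Lemmas~\ref{jantzen} and~\ref{positive}, all mean degrees in either product are non-negative, and only the head can have mean degree less than $1$. So if $w\le1$ and $D\ne A\nabla C$ is a composition factor, then $w=1$, and $D$ has mean degree $1$ in $A*C$ and $0$ in $C*A$. This forces $h_C(A)=0$ and $D=C\nabla A$, which occurs once.
\end{proof}

\begin{lemma}\label{parity}
If $M$, $N$ and $D$ are simple, then the exponents of $v$ in $[E^{(r)}(M\circ N):D]_v$ all have the same parity.
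\end{lemma}

\begin{proof}
Choose a total order on $I$, and for a word $\mathbf i$ let $\pi(\mathbf i)$ be the sum of $(\alpha_{i_a},\alpha_{i_b})$ over all $a<b$ with $i_a>i_b$. Inspecting the generators shows that all degrees in $e(\mathbf i)R(\beta)e(\mathbf j)$ are congruent to $\pi(\mathbf i)+\pi(\mathbf j)$ modulo $2$. Now $M\circ N$ is generated by one homogeneous vector in one word space, so each of its word spaces lies in degrees of a single parity. Apply this to the word $(\mathbf j,i^r)$, where $e(\mathbf j)D\ne0$.
\end{proof}

\subsection{The main inequality}\label{keysec}

Fix $i\in I$ and $k\in\{1,2\}$. Let $B^-$ be a block of weight at most $2-k$ with $\delta_i(B^-)=-(k+2)$, and let $\beta$ be its content. Fix a simple $R(\beta+(k+1)\alpha_i)$-module $D$ with $\ep_i(D)=k$, and put $D^-=E^{(k)}D$.

By \eqref{ra}, a bipartition in $B^-$ has no removable $i$-nodes and $k+2$ addable $i$-nodes. So each simple module $L$ in $B^-$ has $\ep_i(L)=0$, and we can define
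\[
m_L=[E^{(k+1)}L^{[k+2]}:D^-]_v,\qquad c_L=[E^{(k)}L^{[k+1]}:D^-]_v.
\]
These Laurent polynomials are bar-invariant and have non-negative coefficients.

Let $A$ and $C$ be the components, \emph{in either order}, of a bipartition $\sigma$ in $B^-$. Suppose they have $s$ and $t$ addable $i$-nodes respectively. By Proposition~\ref{small} they are cores, and $|s-t|=|\gamma_\sigma(i)-\gamma_\sigma(i-1)|\le3-k$. Since $s+t=k+2$, we deduce that
\[
s,t\in\{1,2\}.
\]
The modules $A^{[s]}$ and $C^{[t]}$ are the cores obtained by adding all the addable $i$-nodes. Put
\[
FA=E^{(s-1)}A^{[s]},\qquad FC=E^{(t-1)}C^{[t]},\qquad f=[FA*C:D^-]_v,\qquad g=[A*FC:D^-]_v.
\]
Ignoring the grading, $FA$ is the sum of the $s$ Specht modules obtained by adding one $i$-node to $A$. Since $A^{[s]}$ is a quotient of $A\circ\one i^{\circ s}$, the shuffle lemma shows that every composition factor of $FA$ occurs in $A\circ\one i$. The same remarks apply to $FC$.

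Iterating \eqref{leibniz} gives
\begin{equation}\label{iterate}
E^{(r)}(M*C^{[t]})=\sum_{a+b=r}v^{a(b-t)}\,E^{(a)}M*E^{(b)}C^{[t]}.
\end{equation}
In particular $E^{(k+2)}(A^{[s]}*C^{[t]})=A*C$. By Proposition~\ref{branch}, all composition factors of $A^{[s]}*C^{[t]}$ have $\ep_i=k+2$. So \eqref{top} and \eqref{iterate} give
\begin{equation}\label{meq}
f+v^{-s}g=[E^{(k+1)}(A^{[s]}*C^{[t]}):D^-]_v=\sum_K[A*C:K]_v\,m_K,
\end{equation}
where $K$ runs over the simple modules in $B^-$.

\begin{propn}\label{key}
Let $L=A\nabla C$. Then
\[
m_L(1)-c_L(1)\le\max\{1,g(1)\}.
\]
Furthermore, if $g\ne0$ then $f'(1)\ge f(1)$.
\end{propn}

\begin{proof}
Let $U=A^{[s-1]}*C^{[t]}$ and $u=[U:D]_v$. Put $p=[A^{[1]}*C:D^-]_v$ if $s=2$, and $p=0$ if $s=1$. By \eqref{iterate} we have $E^{(k+1)}U=A*C$, so $[U:K^{[k+1]}]_v=[A*C:K]_v$ for every $K$. Computing $[E^{(k)}U:D^-]_v$ from \eqref{iterate} and from the composition factors of $U$, we find
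\begin{equation}\label{ceq}
p+v^{1-s}g=u+\sum_K[A*C:K]_v\,c_K.
\end{equation}

Let $h=h_C(A)$, and for a Laurent polynomial $\phi$ define $\partial\phi=\phi'(1)-(h+1)\phi(1)$. Then $\partial(v^r\phi)=\partial\phi+r\phi(1)$, and $\partial(b\phi)=b(1)\,\partial\phi$ when $b$ is bar-invariant. By Lemma~\ref{bicore}, $\partial[A*C:K]_v$ is $-1$ for $K=L$ and $0$ otherwise. Applying $\partial$ to \eqref{meq} and \eqref{ceq} and subtracting, we obtain
\begin{equation}\label{keyeq}
m_L(1)-c_L(1)=g(1)-\partial u-(\partial f-\partial p).
\end{equation}

First we show that $\partial u\ge0$. Write $h^+$ for the function $h_{C^{[t]}}$. The head of $A\circ C^{[t]}$ has $\ep_i=t$ by Frobenius reciprocity, and $E^{(t)}(A*C^{[t]})=A*C$. So $A*C$ has a composition factor in degree $h^+(A)$, and therefore $h^+(A)\ge h$. Theorem~\ref{kkko}(3) and Lemma~\ref{positive} now give $h^+(A^{[s-1]})\ge h$. By Lemma~\ref{jantzen}, every composition factor of $U$ other than the head has mean degree at least $h+1$. As $[U:L^{[k+1]}]_v=v^h$, the head is $L^{[k+1]}$. This is not $D$, so $\partial u\ge0$.

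Next we consider $\partial f-\partial p$. If $s=1$, then $FA$ is simple. If $s=2$, then $FA$ is the sum of two Specht modules of $e$-weight $1$, each containing $A^{[1]}$ by \eqref{top}. In this case $A^{[1]}$ occurs twice in $FA$, and every other composition factor occurs once. Since $FA$ is bar-invariant, in both cases
\[
\partial f-\partial p=\sum_M\partial[M*C:D^-]_v,
\]
where $M$ runs over the distinct composition factors of $FA$. Each $M$ occurs in $A\circ\one i$, so $h_C(M)\ge h$. By Lemma~\ref{jantzen} the term for $M$ is non-negative, unless $D^-=M\nabla C$ and $h_C(M)=h$, when it equals $-1$. By Theorem~\ref{kkko}(1), this happens for at most one $M$.

If it does not happen, then $\partial f\ge0$, and \eqref{keyeq} is at most $g(1)$. Since $h\ge0$, both claims follow. If it does happen, then $h_C(D^-)=h$ by Theorem~\ref{kkko}(2). But every composition factor of $A\circ FC$ has $h_C\ge h+1$, by Theorem~\ref{kkko}(3) and Lemma~\ref{positive}. So $g=0$, and \eqref{keyeq} is at most $1$.
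\end{proof}

\section{Blocks of weight at most $3$}

Suppose Theorem~\ref{main} is false, and take the least $n$ for which it fails. Call $(\la,D)$ a \emph{bad pair} if $\la$ is a bipartition of $n$ of weight at most $3$ and $D$ is a simple module with $[S_\la:D]\ge2$.

\subsection{The shape of a minimal counterexample}

\begin{lemma}\label{bad}
Suppose $(\la,D)$ is a bad pair and $\ep_i(D)>0$. Then $e<\infty$, $\ep_i(D)=1$, $\wt(\la)=3$, and $\la$ has two removable $i$-nodes and one addable $i$-node. Removing the two removable $i$-nodes leaves a bipartition $\sigma$ of weight $1$, whose components $A$ and $C$ can be named so that they have two and one addable $i$-nodes respectively. In the notation of Section~\ref{keysec}:
\begin{enumerate}
\item the module $L=C\nabla A$ satisfies $m_L(1)-c_L(1)=2$;
\item $D$ has multiplicity $2$ and mean degree at least $2$ in $A^{[2]}*C$.
\end{enumerate}
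\end{lemma}

\begin{proof}
We start with the reduction used in \cite[\S3.3]{FP}. Let $k=\ep_i(D)$ and $D^-=E^{(k)}D$. Suppose $\la$ has $r$ removable and $a$ addable $i$-nodes, and let $\sigma$ be obtained by removing the former. Proposition~\ref{branch} gives $r\ge k\ge r-a$. If $r=k$, then $[S_\sigma:D^-]=[S_\la:D]\ge2$ by \eqref{top}, contradicting the choice of $n$. So $r\ge2$ and $a\ge1$, and now \eqref{ra} forces
\[
a=1,\qquad r=k+1,\qquad k\in\{1,2\}.
\]
In particular $e<\infty$, because $r+a\le2$ when $e=\infty$. The block of $\sigma$ satisfies the hypotheses of Section~\ref{keysec}.

For each addable $i$-node $\mathfrak n$ of $\sigma$, put $y_{\mathfrak n}=[S_{\sigma\cup\mathfrak n}:D^-]$. The bipartition $\sigma\cup\mathfrak n$ has size $n-k$ and the same weight as $\la$, so $y_{\mathfrak n}\le1$. Whichever way the components are named, $f(1)$ and $g(1)$ are the sums of the $y_{\mathfrak n}$ over the addable $i$-nodes of $A$ and of $C$. Put
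\[
m=\sum_K[S_\sigma:K]\,m_K(1),\qquad c=\sum_K[S_\sigma:K]\,c_K(1).
\]
Then $m=\sum_{\mathfrak n}y_{\mathfrak n}$ by \eqref{meq}. Let $\mathfrak a$ be the addable $i$-node of $\la$. Since $[S_\la:K^{[k+1]}]=[S_\sigma:K]$, counting the copies of $D^-$ in $E^{(k)}S_\la$ gives
\begin{equation}\label{count}
[S_\la:D]+c=\sum_{\mathfrak n\ne\mathfrak a}y_{\mathfrak n}=m-y_{\mathfrak a}.
\end{equation}

Suppose $S_\sigma$ is simple. Apply Proposition~\ref{key}, taking $C$ to be the component to which $\mathfrak a$ can be added. As $t\le2$, we have $m-c\le\max\{1,g(1)\}\le1+y_{\mathfrak a}$. So $[S_\la:D]\le1$, a contradiction.

Hence $S_\sigma$ is not simple, which means that $\wt(\sigma)=1$, $k=1$ and $\wt(\la)=3$. The sum in \eqref{count} now has only two terms, so $c=0$ and $m\ge2$. Name the components so that $s=2$ and $t=1$. By Lemma~\ref{bicore}, $A*C=K+vL$ with $K=A\nabla C$ and $L=C\nabla A$, so $c_K=c_L=0$. Proposition~\ref{key}, applied in both orders, gives
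\[
m_K(1)\le1,\qquad m_L(1)\le\max\{1,f(1)\}\le2.
\]
If $m_K(1)=m_L(1)=1$, then $m_K=m_L=1$ by bar-invariance, and \eqref{meq} equals $1+v$, contrary to Lemma~\ref{parity}. Since $m_K(1)+m_L(1)=m\ge2$, we must have $m_L(1)=f(1)=2$. This proves (1).

By \eqref{leibniz}, $E(A^{[2]}*C)=v\,FA*C$ and $E^{(2)}(A^{[2]}*C)=v^2A*C$. Because $c_K=c_L=0$, it follows that $[A^{[2]}*C:D]_v=vf$. So for (2) it remains to show that $f'(1)\ge f(1)$. If $g\ne0$, this is part of Proposition~\ref{key}. If $g=0$, then \eqref{meq} reads $f=m_K+vm_L$. As $f(1)=m_L(1)$, we get $f=vm_L$, and so $f'(1)=f(1)$.
\end{proof}

\subsection{The underlying block of weight $1$}

We will contradict Lemma~\ref{bad}(1) by realising $L$ as the head of a different product.

\begin{lemma}\label{wtone}
Suppose $\sigma$ has weight $1$ and three addable $i$-nodes, and that adding two of them gives a bipartition $\nu$ with $\delta_j(\nu)\le0$ for all $j\ne i$. Then every simple module in the block of $\sigma$ has the form $A\nabla C$, where $A$ and $C$ are the components, in some order, of a bipartition in that block, and $C$ has exactly one addable $i$-node.
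\end{lemma}

\begin{proof}
We begin by recovering the description of the block given in \cite[\S4.2]{F1}. By Proposition~\ref{small} we may assume that $\gamma_\sigma$ takes values in $\{0,\pm1\}$, and takes the value $1$ on just one residue class. Let $N=N_\sigma$, and take any $\tau$ in the block. Then $\gamma_\tau\equiv N\equiv\gamma_\sigma\pmod2$, and $\gamma_\tau$ and $\gamma_\sigma$ have the same sum over a period. Since $|\tau|=|\sigma|$, \eqref{coresize} shows that they also have the same sum of squares. So $\gamma_\tau$ too takes values in $\{0,\pm1\}$, with the value $1$ on just one class. This class contains a unique element $z$ of $Z=\{x\in\Z\mid N(x)=1\}$, and $z$ determines $\tau$. The first beta-set of $\tau$ is
\[
\{x\mid N(x)\ge2\}\cup\{z\}.
\]
Hence $|\tau^{(1)}|-z$ is independent of $\tau$, and $\delta_i(\tau^{(1)})$ is the same for all $\tau$ with $z\not\equiv i,i-1$.

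We claim that $S_\tau$ is simple if $z\equiv i$ or $z\equiv i-1$. The function $N_\nu$ is obtained from $N$ by adding $2$ on the class $i$ and subtracting $2$ on the class $i-1$. The difference $N_\nu(x)-N_\nu(x-1)=\delta_x(\nu)$ equals $1$ for $x\equiv i$, and is at most $0$ otherwise. Recall also that $N(x+e)=N(x)-2$.
\begin{itemize}
\item If $z\equiv i$, then $N_\nu(z)=3$, so $N(x)\ge N_\nu(x)\ge N_\nu(z-1)=2$ for $z-e<x<z$. Hence $z=\min Z$.
\item If $z\equiv i-1$, then $N_\nu(z)=-1$, so $N(x)\le N_\nu(x)\le N_\nu(z+1)=0$ for $z<x<z+e$. Hence $z=\max Z$.
\end{itemize}
In either case one component of $\tau$ is strictly smaller than the corresponding component of every other bipartition in the block. With that component placed first, $\tau$ dominates no other bipartition in the block, so $S_\tau$ is simple.

Every bipartition in the block has two addable $i$-nodes in one component and one in the other, as shown in Section~\ref{keysec}. By the claim, we can order the components so that $\tau^{(2)}$ has exactly one addable $i$-node whenever $S_\tau$ is not simple. Each simple module in the block is the head of some $S_{\tau^{(1)}}\circ S_{\tau^{(2)}}$. If this product is not simple, then it has the required form. If it is simple, then we may take its two factors in either order.
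\end{proof}

\subsection{Proving Theorem~\ref{main}}

Take a bad pair $(\la,D)$. Since $n>0$, there is an $i$ with $\ep_i(D)>0$. Let $\sigma$, $A$, $C$ and $L$ be as in Lemma~\ref{bad}, and let $\nu$ be obtained from $\sigma$ by adding the two addable $i$-nodes of $A$. Then $\nu$ has weight $3$, its components are the cores $A^{[2]}$ and $C$, and $(\nu,D)$ is a bad pair by Lemma~\ref{bad}(2).

Suppose $\ep_j(D)>0$ for some $j\ne i$, and apply Lemma~\ref{bad} to $(\nu,D)$ and $j$. We find that $\nu$ has two removable $j$-nodes and one addable $j$-node. The components of $\nu$ are cores, so the removable $j$-nodes both lie in one component and the addable $j$-node lies in the other.
\begin{itemize}
\item If the removable $j$-nodes lie in $A^{[2]}$, then they are also removable from $A$. So $\sigma$ has at least two removable $j$-nodes and an addable $j$-node. Since $\wt(\sigma)=1$, this contradicts \eqref{ra}.
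\item If they lie in $C$, then Lemma~\ref{bad}(2), for $i$ and for $j$, shows that $D$ has mean degree at least $2$ in both $A^{[2]}*C$ and $C*A^{[2]}$. But these two mean degrees add up to $3$, by Lemma~\ref{bicore}.
\end{itemize}

So for all $j\ne i$ we have $\ep_j(D)=0$, and hence $\delta_j(\nu)\le0$ by Proposition~\ref{branch}(3). Lemma~\ref{wtone} now gives $L=\hat A\nabla\hat C$, where $\hat A$ and $\hat C$ are the components of a bipartition in the block of $\sigma$, and $\hat C$ has exactly one addable $i$-node. The module $\hat A\circ F\hat C$ then has the same composition factors as a Specht module labelled by a bipartition of $n-1$ of weight $3$, so it is multiplicity-free. Proposition~\ref{key} gives $m_L(1)-c_L(1)\le1$, which contradicts Lemma~\ref{bad}(1). So there is no bad pair, and Theorem~\ref{main} is proved.\qed

\end{document}
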